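\documentclass[11pt,letterpaper,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[center]{titlesec}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\titlelabel{\thetitle.\quad}
\titleformat*{\section}{\centering\large\scshape}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0.6em}{}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{R}}
\newcommand{\avg}{\bar{\Scal}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\diam}{\mathrm{diam}}
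\newcommand{\Id}{\mathrm{Id}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{\textsc{\textbf{The Hitchin-Thorpe inequality\\ for noncollapsed Ricci flows}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hitchin-Thorpe inequality is proven for immortal Ricci flows on closed 4-manifolds with no assumption on the curvature, provided the volume-normalized diameter is bounded along one sequence of times. Equality then forces a finite cover to be K3 or the torus. Hence every Ricci flow on an exotic K3 surface either becomes singular in finite time or has normalized diameter tending to infinity. The proof rests on a Liouville theorem for eternal flows on conical ends. For collapsing flows, the inequality is proven under sublinear growth of the normalized scalar curvature. In both cases it holds with a simplicial volume term, which settles a conjecture of Fang, Zhang and Zhang.
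\end{abstract}

\section{Introduction}

The Euler characteristic and signature of a closed, oriented Einstein 4-manifold satisfy
\begin{equation}\label{eq:HT}
2\chi\geq 3|\sigma|,
\end{equation}
and equality holds only on finite quotients of the K3 surface and the torus \cite{Hi}. Einstein metrics are fixed points of the normalized Ricci flow, so it is natural to ask whether long-time existence of the flow already has the same consequences.

Earlier results in this direction assume a uniform curvature bound. Fang, Zhang and Zhang \cite{FZZ} proved \eqref{eq:HT} for long-time solutions of the normalized flow with bounded scalar curvature on manifolds of negative Yamabe invariant. Zhang and Zhang \cite{ZZ} extended this to nonpositive Yamabe invariant, and conjectured that the bound on the scalar curvature can be removed. Baldauf \cite{Bal} characterized equality on spin manifolds for \textit{nonsingular} solutions, meaning those whose full curvature tensor is bounded for all time. He deduced that an exotic K3 surface carries no such solution.

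\subsection{Noncollapsed flows}
This paper replaces the curvature bounds by a condition on the size of the manifold. Let $g(t)$ be an \textit{immortal} Ricci flow, that is, a solution of $\partial_tg=-2\Ric$ for $t\in[0,\infty)$. Write $V(t)$ for its volume and $v=\lim_{t\to\infty}V(t)/t^2$. Suppose only that
\begin{equation}\label{eq:diam}
\liminf_{t\to\infty}\;V(t)^{-1/4}\,\diam(M,g(t))<\infty .
\end{equation}
The main result (Theorem \ref{thm:main}) is that
\begin{equation}\label{eq:GHT}
2\chi-3|\sigma|\;\geq\;\frac{v}{24\pi^2}\;\geq\;\frac{\|M\|}{144\pi^2},
\end{equation}
where $\|M\|$ is the simplicial volume, and that $2\chi=3|\sigma|$ if and only if $M$ is finitely covered by K3 or the torus. The manifold need not be spin or simply-connected. If $v=0$, then \eqref{eq:diam} may be replaced by the existence of a single noncollapsed ball at each large time.

These statements follow from a structure theorem: $M$ is glued together from a compact Einstein orbifold and a finite tree of Ricci-flat ALE orbifolds (Theorem \ref{thm:tree}). Such trees are familiar from degenerations of Einstein metrics \cite{AC,Ban}. They also occur for Ricci flows with bounded scalar curvature \cite{BZ,Si,O1}; see \cite{Fl} for noncollapsed K\"ahler flows. The compact orbifold is supplied by Bamler's structure theory \cite{Bam3}. The difficulty lies below its singular points. Without a scalar curvature bound, a bubble need not be Ricci-flat, and it could contribute to $2\chi-3|\sigma|$ with the wrong sign.

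The way around this is to choose the time anew at every scale, so that the next bubble has an eternal, uniformly conical end. Such an end is shown to be Ricci-flat, whatever lies inside it (Theorem \ref{thm:liouville}). The monotone quantity in the proof is a total scalar curvature minus a mass. It is modeled on the renormalized $\lambda$-entropies of Haslhofer \cite{Has} and Deruelle-Ozuch \cite{DO1}, and on the conservation of mass under Ricci flow \cite{DM}, but it is defined on the end alone.

\subsection{Collapsing flows}
Without any condition on the size of $M$, the inequality \eqref{eq:GHT} is proven when the scalar curvature of the normalized flow grows sublinearly in time (Proposition \ref{prop:sublinear}). This strengthens \cite{ZZ}. It also proves Conjecture 1.8 of \cite{FZZ}, including the form stated in \cite{BI}, with the constant $1/1296\pi^2$ improved to $1/144\pi^2$. The simplicial volume is estimated by inserting the heat kernel of the flow into Gromov's smoothing inequality \cite{Gr}. A bound for it in terms of scalar curvature, with a dimensional constant, is announced in \cite{O2}.

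\subsection{Singularities}
On an exotic K3 surface, every Ricci flow must therefore become singular in finite time or have normalized diameter tending to infinity (Corollary \ref{cor:K3}). The second alternative does occur, even with bounded scalar curvature (Example \ref{ex:elliptic}). So noncollapsing cannot be dropped from the characterization of equality.

For the inequality itself, the conjecture of \cite{ZZ} is not settled here. What remains open is the case of flows which collapse and whose normalized scalar curvature is not $o(s)$ in normalized time $s$.

\section{Preliminaries}

Throughout, $M$ is a closed, connected, oriented 4-manifold, and orbifolds have isolated singularities. For every metric on $M$,
\begin{equation}\label{eq:GB}
2\chi\pm3\sigma=\frac1{4\pi^2}\int_M\Big(2|W^\pm|^2+\frac{\Scal^2}{24}-\frac{|\Ric^\circ|^2}2\Big)dV .
\end{equation}

\subsection{Volume growth}
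On an immortal flow, the maximum principle gives $-2/t\leq\min\Scal\leq0$. Hence $V/t^2$ is nonincreasing and $v$ is well defined. The normalized flow is $\hat g=V^{-1/2}g$, parametrized by $s$ with $ds=V^{-1/2}dt$. It has unit volume and exists for all $s\geq0$. Conversely, a normalized flow which exists for all time and has Perelman's $\lambda\leq0$ comes from an immortal flow, because $V$ is then bounded below on finite time intervals \cite[Lem.\ 2.1]{ZZ}. This applies whenever $M$ has no metric of positive scalar curvature.

Let $\avg(s)$ be the average scalar curvature of $\hat g(s)$, and let $m(s)=-\min\Scal_{\hat g(s)}\geq0$. Then $\avg+m\geq0$, and the standard evolution equations in $s$ read
\begin{equation}\label{eq:ode}
(\log V)'=-\avg,\qquad m'\leq-\frac m2(\avg+m),\qquad \avg'=\int_M\Big(2|\Ric^\circ|^2-\frac12(\Scal-\avg)^2\Big)dV_{\hat g}.
\end{equation}

\begin{lemma}\label{lem:dyadic}
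For every immortal flow there are $s_k\to\infty$ with $\int_{s_k}^{2s_k}(\avg+m)\,ds\leq3$.
\end{lemma}

\begin{proof}
Otherwise $y(s)=\int_0^s(\avg+m)$ satisfies $y\geq4\log s-C$. By \eqref{eq:ode}, $m\leq Ce^{-y/2}$ is integrable. Then $V^{1/2}\leq Ce^{-y/2}$ is integrable too, so $t=\int V^{1/2}ds$ stays bounded. This is a contradiction.
\end{proof}

\subsection{Limits of Ricci flows}
Let $\nu_{x,t;t'}$ be the conjugate heat kernel measure based at $(x,t)$, and let $\N_{x,t}(\tau)$ be the pointed Nash entropy. The following facts are from \cite[Prop.\ 5.2, Thms.\ 8.1, 5.9]{Bam1}.
\begin{itemize}
\item[(E1)] $\N_{x,t}(\tau)$ is nonincreasing in $\tau$.
\item[(E2)] If $\Scal\geq-D/\tau$ on $[t-\tau,t]$ and $\Vol\,B_{g(t)}(x,D\sqrt\tau)\geq\tau^2/D$, then $\N_{x,t}(\tau)\geq-Y(D)$.
\item[(E3)] $\min_x\N_{x,t}(t-t_0)+2\log(t-t_0)$ is nondecreasing in $t>t_0$.
\end{itemize}
The next theorem collects results of \cite[\S2]{Bam3}: Theorems 2.4, 2.5 and 2.16 there, and the subsections on immortal flows and on dimension four. See also \cite[\S9]{Bam2}.

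\begin{theorem}[Bamler]\label{thm:bamler}
The following hold after passing to a subsequence.
\begin{itemize}
\item[(i)] Let $g_i$ be Ricci flows on $M\times(-T_i,T]$ with $T_i\to\infty$, and with $\Scal\geq-o(1)$ on compact time intervals. If $\N_{x_i,T}(1)\geq-Y$ and $\Scal(x_i,T)\leq o(1)$, then the flows converge on $(-\infty,T)$ to the static flow on a complete Ricci-flat orbifold $Z$.
\item[(ii)] Let $g_i(t)=t_i^{-1}g(t_it)$, with $g$ immortal and $t_i\to\infty$. If $\N_{x_i,2}(1)\geq-Y$, then the flows converge on $(0,2)$ to $tg_Z$, where $(Z,g_Z)$ is a complete orbifold with $\Ric=-\frac12g_Z$.
\end{itemize}
Here convergence means that there are embeddings into $M$ of an exhaustion of the regular part $Z_{\rm reg}$ under which the flows converge smoothly, locally in space and time. Distances between regular points converge, and the conjugate heat kernel measures of the base points converge to probability measures on $Z_{\rm reg}$.
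\end{theorem}

In \cite{Bam3}, part (i) is stated under the hypothesis that $\iint|\Ric|^2d\nu\,dt\to0$ on compact time intervals. This follows from the hypotheses above, since
\[
\Scal(x_i,T)=\int_M\Scal\,d\nu_{x_i,T;t}+2\int_t^T\!\!\int_M|\Ric|^2\,d\nu_{x_i,T;t'}\,dt'.
\]

\subsection{Necks}
Let $\Gamma\subset\mathrm{SO}(4)$ be a nontrivial finite group acting freely on $S^3$, and put $C_\Gamma=(\R^4\setminus\{0\})/\Gamma$. An \textit{$\eps$-neck} of type $\Gamma$ and radius $\rho$ at time $t$ is an embedding $\Phi$ of $\{\eps<|x|<\eps^{-1}\}\subset C_\Gamma$ such that
\[
\rho^{-2}\Phi^*g(t+\rho^2\theta)\ \text{ is $\eps$-close to the flat metric in } C^{\lceil1/\eps\rceil}\ \text{ for all }|\theta|\leq\eps^{-1}.
\]
Its \textit{central sphere} is $\Phi(\{|x|=1\})$. A \textit{chain} at time $t$ is a sequence $\Phi_0,\dots,\Phi_k$ of $\eps$-necks of the same type at time $t$, with radii $\rho,\rho/2,\dots,2^{-k}\rho$, such that the central sphere of $\Phi_{j+1}$ lies in $\Phi_j(\{\frac13<|x|<\frac23\})$.

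Necks are rigid. Fix a bound on the orders of the groups, and let $\Psi=\Psi(\eps)$ denote a quantity tending to zero with $\eps$. A central sphere is convex and is not simply-connected, so it cannot lie in a nearly Euclidean ball. Thus, if the central sphere of one neck meets the part $\frac1{10}<|x|<10$ of another, then their radii are comparable. As $\eps\to0$, the transition map subconverges to a local isometry of cones. This lifts to a Euclidean motion conjugating one group onto the other, and such a motion fixes the origin. So the two types are conjugate, and the transition map is $\Psi$-close to an isometry of cones, once both charts are scaled to their true size. The following consequences hold for small $\eps$; compare the neck theorem of \cite{AC}.
\begin{itemize}
\item[(N1)] Chains are finite, and the function $\rho|\Phi^{-1}|$ is independent of the neck up to a factor $1+\Psi$.
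\item[(N2)] The region swept out by a chain is diffeomorphic to $[0,1]\times S^3/\Gamma$, by a map which agrees with the first and last charts up to isometries of $S^3/\Gamma$. (Adjust each chart by an isometry and interpolate.)
\item[(N3)] Two chains at times $t,t'$ which start from the same embedding agree, up to isometries and an error $\Psi$, at all common radii $\rho$ with $\rho^2\geq\eps|t-t'|$. (Induct on the radius. Rigidity is applied afresh at each step, so errors do not accumulate.)
\end{itemize}

\subsection{Einstein trees}
An \textit{Einstein tree} is a finite rooted tree of oriented orbifolds $Z_j$. The root $Z_0$ is compact and Einstein with $\Scal\leq0$. Every singular point of a vertex has one child, which is a nonflat Ricci-flat ALE orbifold, and the tangent cone at the point is identified with the asymptotic cone of the child by an oriented isometry. Truncating the vertices and gluing along these isometries gives a closed manifold.

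\begin{proposition}\label{prop:tree}
If $M$ is glued from an Einstein tree, then
\begin{equation}\label{eq:sum}
2\chi\pm3\sigma=\frac1{4\pi^2}\sum_j\int_{Z_j}\Big(2|W^\pm|^2+\frac{\Scal^2}{24}\Big)dV.
\end{equation}
If moreover $2\chi=3|\sigma|$, then $M$ is finitely covered by K3 or the torus.
\end{proposition}

\begin{proof}
Scale each child down by $\lambda$ relative to its parent, and interpolate the metrics at radius $\sqrt\lambda$. The $L^2$-norm of the curvature on the transition regions tends to zero with $\lambda$, so \eqref{eq:GB} gives \eqref{eq:sum}.

Suppose $2\chi+3\sigma=0$, after reversing the orientation if necessary. Then $W^+$, $\Scal$ and $\Ric$ vanish on each vertex, so $\Lambda^+$ is flat there. Near a singular point or an end its holonomy is that of the cone. The flat connections therefore fit together on $M$. Let $\hat M$ be the holonomy covering. Each component of the preimage of a vertex completes to a hyperk\"ahler orbifold.

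Over an ALE vertex, such a component has only ALE ends, hence exactly one end by the splitting theorem for orbifolds \cite{BoZ}. It is thus a finite cover, attached to exactly one component over the parent. Since $\hat M$ is connected, there is only one component over $Z_0$, namely the holonomy covering of $\Lambda^+Z_0$. This covering is finite. Indeed, by \cite{BoZ}, either $Z_0$ has finite orbifold fundamental group, or its universal cover splits off a line. In the latter case $Z_0$ is flat, and Bieberbach's theorem applies.

So $\hat M$ is a finite cover of $M$ glued from a tree of hyperk\"ahler orbifolds. Such a manifold is diffeomorphic to the minimal resolution of its root, and hence to K3 or the torus. This is shown by Kapovitch and Lott \cite[\S2]{KL}, working from the leaves to the root by means of \cite[Thm.\ 4]{Ban} and \cite{Kr}.
\end{proof}

\section{Eternal ends}

Let $\E$ be a Ricci flow spacetime defined for all $t\in\R$; worldlines are allowed to enter and leave it. Call $\E$ an \textit{eternal $\delta$-end} of type $\Gamma$ if there are a smooth function $r>0$ on $\E$ and a number $r_0$ with two properties. First, in each time slice, $\{r\geq r_0\}$ is diffeomorphic to $[r_0,\infty)\times S^3/\Gamma$, with $r$ as first coordinate. Second, each sphere $\{r=\rho\}$ with $\rho\geq r_0$, at each time $t$, lies in a $\delta$-neck of type $\Gamma$ and radius $\rho$ at time $t$, on which $r/\rho$ is $\delta$-close to $|x|$ in $C^2$ with respect to $(x,\theta)$.

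\begin{lemma}[Curvature decay]\label{lem:decay}
If $\delta\leq\delta_0(\Gamma)$, then an eternal $\delta$-end satisfies $|\nabla^k\Rm|\leq C_kr^{-7/2-k}$ on $\{r\geq2r_0\}$, uniformly in time.
\end{lemma}

\begin{proof}
Scale so that $r_0=1$. Since $r^2|\Rm|\leq C\delta$, the quantity
\[
Q(\beta)=\sup_{r\geq1}\frac{r^2|\Rm|}{r^{-3/2}+\beta}
\]
is finite for each $\beta>0$. The case $k=0$ says that $Q$ is bounded as $\beta\to0$. If this fails for every choice of $\delta_0$, there are $\delta_j$-ends with $\delta_j\to0$, and numbers $\beta_j$, such that $Q(\beta_j)\to\infty$. Choose points $z_j$ at which half of the supremum is attained. Then $\rho_j=r(z_j)\to\infty$.

Rescaled by $\rho_j$ about $z_j$, the flows converge to the static cone $C_\Gamma\times\R$, and $r/\rho_j\to|x|$. Divide the rescaled curvature tensors by $Q(\beta_j)(\rho_j^{-3/2}+\beta_j)$. The resulting tensors $K_j$ satisfy the second Bianchi identity, the equation $(\partial_t-\Delta)K_j=\Rm*K_j$, and
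\[
|K_j|\leq(1+o(1))\big(|x|^{-7/2}+|x|^{-2}\big),\qquad |K_j(z_j)|\geq\tfrac12 .
\]
By interior estimates they subconverge to a nonzero limit. Its lift to $\R^4\setminus\{0\}$ contradicts Proposition \ref{prop:linear}. The bounds for $k\geq1$ follow from interior estimates for the same linear equation.
\end{proof}

\begin{theorem}[Liouville theorem]\label{thm:liouville}
If $\delta\leq\delta_1(\Gamma)$, then every eternal $\delta$-end with $\Scal\geq0$ is Ricci-flat on $\{r>r_1\}$, at all times, for some $r_1$.
\end{theorem}

\begin{proof}
Let $\|\cdot\|_\rho$ denote the root mean square over $\{\rho\leq r\leq2\rho\}$ in a time slice. Constants below are independent of $\rho$.

\textit{Step 1: A radial vector field.} Each time slice carries a vector field $X_t$ such that, for $\rho\geq16r_0$ and uniformly in $t$,
\begin{equation}\label{eq:X}
\|X_t\|_\rho\leq C\rho,\qquad\|\nabla X_t-\Id\|_\rho\leq C\rho^{-3/2}.
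\end{equation}
To see this, consider a fixed annulus $A\subset C_\Gamma$. The flat bundle $TA$ has no parallel sections, since $\Gamma$ fixes no nonzero vector. It has no first cohomology, since $\pi_1(A)$ is finite. Hence every metric close to the flat one satisfies the $L^2$ estimates
\begin{equation}\label{eq:hodge}
\|X\|\leq C\|\nabla X\|,\qquad\|Y\|\leq C\big(\|d^\nabla Y\|+\|(d^\nabla)^*Y\|\big),
\end{equation}
for vector fields $X$ and for $TA$-valued 1-forms $Y$ whose normal component vanishes on $\partial A$. Let $X$ minimize $\|\nabla X-\Id\|$. Then $\|X\|\leq C$, and $Y=\nabla X-\Id$ is coclosed with vanishing normal component. Also $d^\nabla Y=\Rm(\cdot,\cdot)X$, so $\|Y\|\leq C\sup_A|\Rm|$. Apply this on overlapping dyadic annuli of the slice, and use Lemma \ref{lem:decay}. By the first estimate in \eqref{eq:hodge}, neighboring fields differ by $O(\rho^{-1/2})$ in mean square. A partition of unity now gives \eqref{eq:X}.

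\textit{Step 2: A weight.} Let $\zeta=1-r_1/r$. Since $|\nabla r|^2=1+O(\delta)$, $r\Delta r=3+O(\delta)$ and $r\partial_tr=O(\delta)$,
\[
(\partial_t+\Delta)\zeta=(1+O(\delta))\,r_1r^{-3}\geq\Scal\qquad\text{on }\{r\geq r_1\},
\]
once $r_1$ is large, by Lemma \ref{lem:decay}. As $\Scal\geq0$, the $C^2$ function $\varphi=\max(\zeta,0)^3$ satisfies
\begin{equation}\label{eq:phi}
(\partial_t+\Delta-\Scal)\varphi\geq0,\qquad 0\leq1-\varphi\leq Cr^{-1},\qquad|\nabla\varphi|\leq Cr^{-2}.
\end{equation}

\textit{Step 3: Monotonicity.} Let $G=\Ric-\frac12\Scal g$, and define
\[
\Lambda(t)=\int\big(\varphi\,\langle G,\nabla X_t-\Id\rangle+G(X_t,\nabla\varphi)\big)\,dV_{g(t)} .
\]
By \eqref{eq:X} and \eqref{eq:phi}, summing over $\rho=2^kr_1$,
\begin{equation}\label{eq:Lambda}
|\Lambda(t)|\leq C\sum_\rho\rho^3\|\Ric\|_\rho,\qquad\text{where}\quad\rho^3\|\Ric\|_\rho\leq C\rho^{-1/2}.
\end{equation}
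In particular $\Lambda$ is bounded. The claim is that for $t_1<t_2$,
\begin{equation}\label{eq:mono}
\Lambda(t_2)-\Lambda(t_1)\geq2\int_{t_1}^{t_2}\!\!\int|\Ric|^2\varphi\,dV\,dt .
\end{equation}

Fix $t_1,t_2$ and let $\rho\to\infty$. Let $\eta$ be a standard cutoff which falls from $1$ to $0$ on $\{\rho\leq r\leq2\rho\}$ at time $t_1$, extended to be constant along the worldlines through this annulus. The evolution equations for $\Scal$ and $dV$ give
\begin{align}\label{eq:evol}
\frac d{dt}\int\Scal\varphi\eta\,dV&=\int\Big(2|\Ric|^2\varphi\eta+\Scal\eta\,(\partial_t+\Delta-\Scal)\varphi+\Scal\big(2\langle\nabla\varphi,\nabla\eta\rangle+\varphi\Delta\eta\big)\Big)dV\\
&\geq2\int|\Ric|^2\varphi\eta\,dV-C\rho^{-3/2}.\nonumber
\end{align}
On the other hand, $G$ is divergence-free with trace $-\Scal$. Integrating the divergence of $\varphi\eta\,G(X_t,\cdot)$ therefore gives the Pohozaev identity
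\begin{equation}\label{eq:poho}
\int\Scal\varphi\eta\,dV=\Lambda(t)+\mu_\rho(t)+O(\rho^{-1/2}),\qquad\mu_\rho(t)=\int\varphi\,G(X_t,\nabla\eta)\,dV .
\end{equation}
The term $\mu_\rho$ is the mass at radius $\rho$, in the form of \cite{AH}. It may be as large as $\rho^{1/2}$, but it is almost constant in time. Indeed, between $t_1$ and $t_2$, on the support of $\nabla\eta$, Lemma \ref{lem:decay} shows that $g$ changes by $O(\rho^{-7/2})$, the connection by $O(\rho^{-9/2})$, and $G$ by $O(\rho^{-11/2})$. So $X_{t_2}$ satisfies \eqref{eq:X} for the metric $g(t_1)$ as well, and \eqref{eq:hodge} gives $\|X_{t_2}-X_{t_1}\|_\rho=O(\rho^{-1/2})$. Finally $\varphi=1+O(\rho^{-1})$. Together these show that $\mu_\rho(t_2)-\mu_\rho(t_1)=O(\rho^{-1/2})$. Now \eqref{eq:mono} follows from \eqref{eq:evol} and \eqref{eq:poho}.

\textit{Step 4: Conclusion.} Since $\Lambda$ is bounded, \eqref{eq:mono} shows that $\int_\R\int|\Ric|^2\varphi\,dV\,dt<\infty$. So $\int|\Ric|^2\varphi\,dV\to0$ along a sequence $t\to+\infty$ and along a sequence $t\to-\infty$. Along both, each term of the sum in \eqref{eq:Lambda} tends to zero; near $r=r_1$ this uses that $\Ric$ is bounded. Thus $\Lambda\to0$ along both sequences by dominated convergence. By \eqref{eq:mono}, $|\Ric|^2\varphi$ vanishes identically.
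\end{proof}

\section{Bubble trees}

Two noncollapsing conditions on an immortal flow will be used. Both refer to the normalized metrics $\hat g(s)$.
\begin{itemize}
\item[(a)] The diameter of $\hat g(s)$ is bounded along some sequence $s\to\infty$.
\item[(b)] $v=0$, and there is $\kappa>0$ such that for every large $s$, some unit ball of $\hat g(s)$ has volume at least $\kappa$.
\end{itemize}

\begin{theorem}\label{thm:tree}
If $M$ admits an immortal Ricci flow satisfying \textup{(a)} or \textup{(b)}, then $M$ is diffeomorphic to the manifold glued from an Einstein tree. The root is Ricci-flat if $v=0$. If $v>0$, it satisfies $\Ric=-\frac12g$ and has volume $v$. Along a single sequence of times, every vertex is a smooth limit, on its regular part, of rescalings of the flow.
\end{theorem}

\begin{proof}
Subsequences are taken without comment.

\textit{Step 1: The root.} Suppose (a) holds along the unnormalized times $t_i$, and $v>0$. Let $g_i(t)=t_i^{-1}g(t_it)$. At time $1$ these metrics have bounded diameter and volume at least $v$. By (E2), $\N_{x,1}(\frac12)\geq-Y$ for all $x$. By (E3) and (E1), $\N_{x,2}(1)$ is also bounded below. Theorem \ref{thm:bamler}(ii) gives an Einstein orbifold $Z_0$. It is compact, because the diameter at time $1$ is bounded.

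Suppose (a) holds and $v=0$. Rescale parabolically so that $t_i$ becomes time $0$ and the volume there is $1$. The flows $g_i$ then start at time $-t_iV(t_i)^{-1/2}\to-\infty$, so $\Scal\geq-o(1)$ on compact time intervals. As before, $\N_{x,1}(1)$ is bounded below. Choose $x_i$ with $\Scal(x_i,1)\leq0$. Theorem \ref{thm:bamler}(i) gives a complete Ricci-flat orbifold $Z_0$ of volume at most $1$. It is compact, since otherwise its volume would grow at least linearly.

Suppose (b) holds. Then $m\leq2V^{1/2}/t\to0$. By Lemma \ref{lem:dyadic}, there are times $s\in[\frac32s_k,2s_k]$ at which $\avg+m\to0$. Since $\Scal+m\geq0$, the ball in (b) contains a point where $\Scal\to0$. Rescale so that this time becomes $0$ and the volume there is $1$. By (E2), the entropy at the chosen point is bounded below, so Theorem \ref{thm:bamler}(i) gives a Ricci-flat orbifold $Z_0$. By \eqref{eq:ode}, the normalized time $s-1$ corresponds to a rescaled time in $[-e^{3/2},-\frac12]$, at which the volume is at most $e^3$. Again $Z_0$ has finite volume and is compact.

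Let $N$ bound the orders of the orbifold groups of $Z_0$. Fix $\delta$ so that Theorem \ref{thm:liouville} holds for the finitely many types of order at most $N$, and then fix $\eps\ll\delta$. Fix also a regular point $y\in Z_0$.

\textit{Step 2: The induction.} A \textit{stage} consists of a partial Einstein tree, in which some singular points are \textit{open} (have no child yet), together with time intervals $I_i$. All groups have order at most $N$, and the following are required.
\begin{itemize}
\item[(1)] Rescalings of $g_i(t)$ converge to each vertex on compact subsets of its regular part, uniformly for $t\in I_i$. (For the root with $v>0$, the limit is $tg_{Z_0}$.)
\item[(2)] For each singular point $p$, a fixed small annulus about $p$ gives an embedding $\Phi_p$ which is an $\eps$-neck of radius $\rho_p=\rho_{p,i}$ at every time in $I_i$.
\item[(3)] If $p$ has a child, then at every time in $I_i$ a chain joins $\Phi_p$ to a fixed large annulus in the end of the child.
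\item[(4)] If $p$ is open, let $a_p(t)>0$ be the smallest radius reached by a chain from $\Phi_p$ at time $t$. Then $\sup_{I_i}a_p^2=o\big(\min(\rho_p^2,|I_i|)\big)$.
\end{itemize}
The root alone is a stage, with $I_i$ a fixed short interval. Here (4) holds because all small annuli about an orbifold point are necks. Choose the $\rho_p$ on the root small compared with the distance from $y$ to the singular set. Steps 3 and 4 attach a child to one open point of a given stage.

\textit{Step 3: The next scale.} Let $a(t)=\max a_p(t)$, the maximum being over the open points. Choose $A_i\to\infty$ with $A_i\sup_{I_i}a^2=o(|I_i|)$. Start at the midpoint $t$ of $I_i$. Whenever there is a time $t'$ with $|t'-t|\leq A_ia(t)^2$ and $a(t')>2a(t)$, move to $t'$. This process stops, and the total displacement is $o(|I_i|)$. Translate the last time to $0$ and rescale parabolically so that $a(0)=1$. Then
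\begin{equation}\label{eq:pick}
[-A_i,A_i]\subset I_i,\qquad a\leq2\ \text{ on }[-A_i,A_i],\qquad a_p(0)=1,\qquad\rho_p\to\infty,
\end{equation}
for some open point $p$, of type $\Gamma$ say. In these units $\Scal\geq-o(1)$ on compact time intervals.

At every time in $[-A_i,A_i]$, a chain runs from $\Phi_p$ down to radius at most $2$. By (N3), these chains fit together in spacetime. Patch the functions $\rho|\Phi^{-1}|$ with a partition of unity, using time intervals of length $\rho^2$ at radius $\rho$, to obtain a function $r$. The necks have uniformly bounded geometry at their own scales. So the region they cover converges smoothly to an eternal $\delta$-end with $\Scal\geq0$. By Theorem \ref{thm:liouville}, this end is static and Ricci-flat on $\{r>r_1\}$.

\textit{Step 4: The next vertex.} Fix $T\gg r_1^2/\eps$, and choose points $x_i$ with $r(x_i,T)=2r_1$. Then $\Scal(x_i,T)\to0$. In the units of the root, (1)--(3) show that $x_i$ lies at bounded distance from $y$ at that time, and a fixed ball about $y$ has volume bounded below. So (E2) bounds the entropy at $(x_i,T)$ at the scale of the root, and (E1) bounds it at the present scale. By Theorem \ref{thm:bamler}(i), the flows converge on $(-\infty,T)$ to a complete, static, Ricci-flat orbifold $Z$.

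The geometry near $(x_i,T)$ is uniformly bounded. So at times just before $T$, most of the conjugate heat kernel measure lies near $x_i$. Most of it also lies in the image of a compact subset of $Z_{\rm reg}$. Hence $Z_{\rm reg}$ overlaps the end found in Step 3. As $Z$ is complete and the end has locally bounded geometry, the overlap extends to all of $\{r\geq2r_1\}$. By the splitting theorem \cite{BoZ}, $Z$ has no other end. By Lemma \ref{lem:decay} and \cite{BKN}, $Z$ is ALE, and its group at infinity is conjugate to $\Gamma$ by the rigidity of necks. In particular $Z$ has finitely many singular points.

The orbifold $Z$ is not a flat cone. If it were, a chain at time $0$, cut off at a radius comparable to $r_1$, could be continued by standard annuli of the cone down to radius $\frac12$. This contradicts $a_p(0)=1$. The Bishop-Gromov inequality and its equality case now give
\begin{equation}\label{eq:drop}
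|\Gamma_q|<|\Gamma|\qquad\text{for every singular point } q\in Z .
\end{equation}

Attach $Z$ to $p$, declare its singular points open, and replace $I_i$ by $[-A_i',0]$, where $A_i'\to\infty$ slowly. By a diagonal argument, (1)--(3) hold for $Z$, and $a_q\to0$ uniformly on the new interval for each singular point $q\in Z$. The older open points satisfy $a_q\leq2$ there by \eqref{eq:pick}. So (4) holds for all open points, and a new stage has been constructed.

\textit{Step 5: Assembly.} By \eqref{eq:drop}, each step replaces one open point by finitely many of smaller order. So after finitely many steps no open point is left. Choose times in the last intervals $I_i$. By (1), (3) and (N2), for large $i$ the truncated vertices and the chains between them define a local diffeomorphism from the glued manifold to $M$. This is a covering map, since the glued manifold is closed. Everything beyond a neck $\Phi_p$ of the root is mapped to within distance $C\rho_p$ of its central sphere. Hence $y$ has only one preimage, and the map is a diffeomorphism.

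Finally, the chain from such a neck follows the annuli about $p$ down to any fixed radius $\rho$, and what lies beyond has volume $O(\rho^4)+o(1)$. Thus no volume is lost in the limit, and $\Vol(Z_0)=v$ if $v>0$.
\end{proof}

\section{Scalar curvature and simplicial volume}

The two estimates in this section allow the flow to collapse. The first refines the arguments of \cite{FZZ,ZZ} by means of Lemma \ref{lem:dyadic}.

\begin{proposition}\label{prop:sublinear}
Let $g(t)$ be an immortal flow whose normalization satisfies $\max\Scal_{\hat g(s)}\leq o(s)$, and let $m_\infty=\lim m(s)$. Then
\[
2\chi-3|\sigma|\geq\frac{m_\infty^2}{96\pi^2}\geq\frac v{24\pi^2}.
\]
\end{proposition}

\begin{proof}
The limit $m_\infty$ exists because $m$ is nonincreasing. Since $\Scal+m\geq0$,
\[
\int_M(\Scal-\avg)^2dV_{\hat g}\leq\int_M(\Scal+m)^2dV_{\hat g}\leq(\max\Scal+m)(\avg+m).
\]
Integrating the last equation of \eqref{eq:ode} over the intervals of Lemma \ref{lem:dyadic} gives
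\[
2\int_{s_k}^{2s_k}\!\!\int_M|\Ric^\circ|^2dV_{\hat g}\,ds\leq\avg(2s_k)-\avg(s_k)+\frac32\max_{M\times[s_k,2s_k]}(\Scal+m)\leq o(s_k).
\]
So there is a sequence of times along which both $\int|\Ric^\circ|^2$ and $\avg+m$ tend to zero. As $\int\Scal^2\geq\avg^2\to m_\infty^2$ along it, \eqref{eq:GB} gives the first inequality. The second follows from $\frac d{dt}V^{1/2}=-\frac12\avg\leq\frac12m$.
\end{proof}

\begin{proposition}\label{prop:simplicial}
Every Ricci flow on $M\times[0,t]$ satisfies $\|M\|\leq6V(t)/t^2$. In particular, an immortal flow satisfies $\|M\|\leq6v$.
\end{proposition}

\begin{proof}
Gromov's smoothing inequality \cite[\S2.4]{Gr} (see also \cite{BK}) concerns a smooth, $\pi_1$-equivariant map from the universal cover $\tilde M$ to the probability measures on $\tilde M$. If its derivative has total variation at most $L$ on unit vectors, then $\|M\|\leq4!\,L^4\,\Vol(M)$.

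Apply this to the metric $g(t)$ and the map $x\mapsto\nu_{x,t;0}$ of the lifted flow. If $u$ is a bounded solution of the heat equation, then
\[
(\partial_t-\Delta)\big(2t|\nabla u|^2+u^2\big)=-4t|\nabla^2u|^2\leq0 .
\]
The lifted flow has bounded geometry, so $|u(\cdot,0)|\leq1$ implies $|\nabla u|\leq(2t)^{-1/2}$ at time $t$. By duality, one may take $L=(2t)^{-1/2}$.
\end{proof}

\section{Singularities}

\begin{theorem}[Parabolic Hitchin-Thorpe inequality]\label{thm:main}
Let $M$ be a closed, oriented 4-manifold with an immortal Ricci flow. Suppose that \textup{(a)} or \textup{(b)} holds, or that $\max\Scal_{\hat g(s)}\leq o(s)$. Then
\[
2\chi-3|\sigma|\geq\frac v{24\pi^2}\geq\frac{\|M\|}{144\pi^2}.
\]
Under \textup{(a)} or \textup{(b)}, $2\chi=3|\sigma|$ holds if and only if $M$ is finitely covered by K3 or the torus.
\end{theorem}

\begin{proof}
Under (a) or (b), apply Theorem \ref{thm:tree} and Proposition \ref{prop:tree}. If $v>0$, the root has $\Scal=-2$ and volume $v$, so it contributes at least $v/24\pi^2$ to \eqref{eq:sum}. The remaining case is Proposition \ref{prop:sublinear}, and the second inequality is Proposition \ref{prop:simplicial}. Finite quotients of K3 and the torus satisfy $2\chi=3|\sigma|$, since $\chi$ and $\sigma$ are multiplicative under coverings.
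\end{proof}

\begin{corollary}
Let $M$ be closed, simply-connected and spin. If $M$ admits a solution of the normalized Ricci flow which exists for all time and has bounded diameter along some sequence of times tending to infinity, then $2\chi\geq3|\sigma|$. Equality holds if and only if $M$ is diffeomorphic to K3.
\end{corollary}

\begin{proof}
If $\sigma=0$, the inequality is strict because $\chi\geq2$. Otherwise every metric admits a harmonic spinor, so $\lambda\leq0$ by Lichnerowicz's formula. The unnormalized flow is then immortal, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}[Nonsingular solutions]
Consider a nonsingular normalized flow. If $\lambda>0$ at some time, then it subconverges to a shrinking soliton \cite{FZZ}; that case is not addressed here. Otherwise the unnormalized flow is immortal, and \eqref{eq:GHT} holds. This proves \cite[Conj.\ 1.8]{FZZ}.

If in addition $2\chi=3|\sigma|>0$, then $v=0$. Since $\chi\neq0$, the flow cannot collapse everywhere \cite{CG}, so (b) holds. The curvature bound excludes nonflat bubbles, so the tree is a single smooth vertex. The flow thus subconverges smoothly to a quotient of a hyperk\"ahler K3 surface. This recovers the rigidity theorem of \cite{Bal}, with the spin hypothesis weakened to $\lambda\leq0$.

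Without a curvature bound, Theorem \ref{thm:main} identifies the smooth manifold, but does not assert that the flow converges smoothly. Bubbles do form along some noncollapsed immortal flows with $v>0$; see \cite{DO2}.
\end{remark}

\subsection{Exotic K3s}
A manifold homeomorphic to K3 is simply-connected and spin, with $\chi=24$ and $|\sigma|=16$. So it satisfies equality in \eqref{eq:HT}.

\begin{corollary}\label{cor:K3}
Every Ricci flow on an exotic K3 surface either becomes singular in finite time or satisfies $\diam(M,\hat g(s))\to\infty$. In the second case, if $\max\Scal_{\hat g(s)}\leq o(s)$, then the volumes of all unit balls of $\hat g(s)$ tend to zero uniformly along some sequence of times.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, an immortal flow satisfies neither (a) nor (b). The bound on the scalar curvature gives $v=0$, so it is the volume condition in (b) which fails.
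\end{proof}

\begin{example}[Elliptic surfaces]\label{ex:elliptic}
Logarithmic transforms of odd, coprime multiplicities on an elliptic K3 surface give minimal K\"ahler surfaces of Kodaira dimension one. These are homeomorphic, but not diffeomorphic, to K3 \cite{FM}. On them, every K\"ahler-Ricci flow is immortal \cite{TZ}, its volume grows linearly, and $|\Scal|\leq C/t$ \cite{ST}. Its normalized scalar curvature is therefore bounded. Thus the second alternative in Corollary \ref{cor:K3} occurs, and the equality statement of Theorem \ref{thm:main} is false under a scalar curvature bound alone.
\end{example}

\appendix
\section{Appendix}

\begin{proposition}[Linear Liouville theorem]\label{prop:linear}
Let $K$ be a smooth field of symmetric bilinear forms on $\Lambda^2\R^4$, defined on $(\R^4\setminus\{0\})\times\R$. Suppose that $(\partial_t-\Delta)K=0$, that $dK=0$ when $K$ is viewed as a $\Lambda^2$-valued 2-form, and that $|K|\leq|x|^{-7/2}+|x|^{-2}$. Then $K=0$.
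\end{proposition}

\begin{proof}
The field $K$ is locally integrable on $\R^4\times\R$. The distributions $dK$ and $P=(\partial_t-\Delta)K$ are supported on $\{x=0\}$. Cutting off at $|x|=\rho$ and using $\int_{|x|<\rho}|K|\to0$ shows that $dK$ annihilates test functions which are $O(|x|)$, and $P$ those which are $O(|x|^2)$. Hence, with $\delta_0$ the Dirac mass in $x$,
\[
dK=\delta_0\,B(t),\qquad P=\delta_0\,S_0(t)+\sum_{j=1}^4\partial_j\delta_0\,S_j(t),
\]
where the coefficients are distributions in $t$. From $d(dK)=0$ it follows that $\xi\wedge B=0$ for every covector $\xi$. As $B$ is a $\Lambda^2$-valued 3-form on $\R^4$, this forces $B=0$. Therefore $dP=0$.

Pair with a test function of $t$, and put $S(\xi)=\sum\xi_jS_j$. Then $dP=0$ says that $\xi\wedge S_0=0$ and $\xi\wedge S(\xi)=0$ for all $\xi$. The first equation gives $S_0=0$. For 2-planes $\Pi,\Pi'$, regarded as simple 2-vectors, the second shows that the linear function $\xi\mapsto S(\xi)(\Pi,\Pi')$ vanishes on $\Pi^\perp$. By symmetry it vanishes on $\Pi'^\perp$ too. For generic planes these two subspaces span $\R^4$, so $S=0$.

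Thus $K$ solves the heat equation on all of $\R^4\times\R$. It is bounded by interior estimates, hence constant, and it decays as $|x|\to\infty$.
\end{proof}

\end{document}
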